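# A short proof of Benford's law for the circular β-ensemble, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradinoff and Duits proved that the leading digits of the modulus of the CβE characteristic polynomial obey Benford's law, and that the distant digits become uniform, with error $o((\log N)^{-3/2+\varepsilon})$. We give a two-page proof that starts from the definition of the ensemble and uses only calculus and Fourier series. It needs no Selberg integral, gamma function or central limit theorem. In base $b$ it improves the error to $O(N^{-2\pi^2/(\beta\log^2 b)})$, and this exponent is sharp.

## 1. Introduction

Fix $\beta>0$ and an integer $b\ge2$. The circular β-ensemble consists of points $z_k=e^{i\theta_k}$, $1\le k\le N$, whose angles have joint probability density
$$
p(\theta_1,\dots,\theta_N)\ \propto\ \prod_{j<k}|z_j-z_k|^\beta .
$$
Its characteristic polynomial is $D_{N,\beta}(\theta)=\prod_k(e^{i\theta}-z_k)$. By rotation invariance, the law of $|D_{N,\beta}(\theta)|$ does not depend on $\theta$. We take $\theta=\pi$ and study
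$$
X=|P|,\qquad P=\prod_{k=1}^N(1+z_k).
$$
Let $Y\in[0,1)$ be the fractional part of $\log_bX$. The base-$b$ digits $d_1,d_2,\dots$ of $X$ are given by $b^Y=\sum_{j\ge1}d_jb^{1-j}$, with $d_1\neq0$.

### Previous results

Kontorovich and Miller [KM] stated Benford's law for $X$ when $\beta=2$. Bradinoff and Duits [BD] pointed out a gap in that argument and proved the following for all $\beta>0$ and $\varepsilon>0$.

* **Leading digits** [BD, Theorem 1.1]. For digits $k_1\ne0,k_2,\dots,k_\ell$ and $K=\sum_{j=1}^\ell k_jb^{\ell-j}$,
$$
\mathbb P(d_1=k_1,\dots,d_\ell=k_\ell)=\log_b(1+1/K)+o\big((\log N)^{-3/2+\varepsilon}\big).
$$
* **Distant digits** [BD, Theorem 1.2]. For positions $m_1<\dots<m_L$ tending to infinity with $N$,
$$
\mathbb P(d_{m_1}=k_1,\dots,d_{m_L}=k_L)=b^{-L}+O\big((\log N)^{-3/2+\varepsilon}+b^{-m_1}\big).
$$

I know of no other proof of these estimates, and of no better rate.

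The proof in [BD] starts from the Selberg–Morris evaluation of $\mathbb E X^{it}$ as a product of gamma functions. It estimates this product in three ranges of $t$, by a different method in each. It then proves a central limit theorem for $\log X$ in total variation and reduces the Gaussian modulo one by Poisson summation. The distant digits require a further combinatorial argument.

### The result

Unless stated otherwise, implied constants depend only on $\beta$ and $b$. Put
$$
\kappa=\frac{2\pi^2}{\beta\log^2b},\qquad J=\lceil4/\beta\rceil .
$$

**Theorem.** *For $N>J$, the variable $Y$ has a density $f_N$ on $[0,1)$, and*
$$
\sup_y|f_N(y)-1|=O(N^{-\kappa}).\tag{1}
$$
*Consequently:*

*(a) For all $\ell\ge1$ and all digits $k_1\ne0,k_2,\dots,k_\ell$, with $K=\sum_{j=1}^\ell k_jb^{\ell-j}$,*
$$
\mathbb P(d_1=k_1,\dots,d_\ell=k_\ell)=\log_b(1+1/K)\,\big(1+O(N^{-\kappa})\big).
$$

*(b) For all $L\ge1$, all positions $2\le m_1<\dots<m_L$ and all digits $k_1,\dots,k_L$,*
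$$
\mathbb P(d_{m_1}=k_1,\dots,d_{m_L}=k_L)=b^{-L}\big(1+O(N^{-\kappa}+b^{-m_1})\big).
$$

Since $N^{-\kappa}=o((\log N)^{-3/2})$, parts (a) and (b) contain Theorems 1.1 and 1.2 of [BD]. The errors here are also relative, and uniform in the number of digits. For $\beta=2$ and $b=10$, one has $\kappa\approx1.86$.

### What is new and what is borrowed

The new step is Lemma 2, a single bound on $|\mathbb EX^{it}|$ that holds for all $t$ and $N$ and is *monotone in $|t|$*. It follows from a recurrence for the moments of $X$ and the triangle inequality. Because the bound is monotone, its asymptotics are needed at only one frequency. We then sum the Fourier series of $Y$ directly. This avoids the Gaussian approximation, which is the source of the logarithmic error in [BD].

The remaining ingredients are classical.

* The recurrence (Lemma 1) is a known consequence of the Morris integral; see [FW]. We prove it directly, using Aomoto's integration by parts [A] on the circle. The corresponding constant term identity is stated in [GLXZ, Theorem 1.3].
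* Iterating a functional equation to infinity is a standard device for beta-type integrals; see [AAR].
* Fourier series are a standard tool for Benford's law [B, MN]. It is noted in [BD] that Giuliano's Fourier criterion [G] gives convergence of the leading digits without a rate.
* For *fixed* $t$, the order $N^{-t^2/(2\beta)}$ of $\mathbb EX^{it}$ is known [KS, DHR].

None of these results is assumed below. Section 2 is the entire proof of the Theorem. Section 3 contains two complements that the proof does not use: the exponent $\kappa$ is sharp, and the central limit theorem of [BD] holds without the loss of $\varepsilon$.

## 2. The proof

Write
$$
F(s)=\mathbb E X^s\quad(\operatorname{Re}s\ge0),\qquad a_j=1+\frac{j\beta}{2}.
$$
The expectation exists because $0<X\le2^N$ almost surely.

**Lemma 1.** *For $\operatorname{Re}s\ge0$,*
$$
F(s+2)=F(s)\prod_{j=0}^{N-1}\frac{(a_j+s)(a_j+s+1)}{(a_j+s/2)^2}.
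$$

*Proof.* Let $q\in\{0,1\}$ and $W=\overline P^{\,q}X^sp$. This is a bounded symmetric function of the angles. Put $u_k=1+z_k$ and
$$
I_r=\int u_1\cdots u_r\,W\qquad(0\le r\le N),
$$
where integrals are over all $N$ angles. Fix $r\ge1$ and let $V=u_1\cdots u_{r-1}W$. Then $\int V=I_{r-1}$ and $\int z_rV=I_r-I_{r-1}$.

Let $\partial=-i\,\partial/\partial\theta_r$, and let $T_k=(z_r+z_k)/(z_r-z_k)$ for $k\ne r$. We have
$$
\partial u_r=z_r,\qquad \frac{\partial\bar u_r}{\bar u_r}=-\frac1{u_r},\qquad \partial\log|u_r|=\frac{z_r-1}{2u_r},\qquad \partial\log|z_r-z_k|=\frac{T_k}2 .
$$
Therefore
$$
\partial(u_rV)=\Big(z_r-q+\frac s2(z_r-1)+\frac\beta2\sum_{k\ne r}u_rT_k\Big)V.\tag{2}
$$
Each term is integrable, since $|T_kV|$ is at most a constant times $|z_r-z_k|^{\beta-1}$. For almost every choice of the other angles, $u_rV$ is a continuous periodic function of $\theta_r$, smooth off a finite set. Hence (2) integrates to zero.

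Exchanging $\theta_r$ and $\theta_k$ changes the sign of $T_k$. If $k<r$, the exchange fixes $u_rV$, so $\int u_rT_kV=0$. If $k>r$, it fixes $V$, so
$$
\int u_rT_kV=\frac12\int(u_r-u_k)T_kV=\frac12\int(z_r+z_k)V=\int z_rV .
$$
There are $N-r$ indices $k>r$. Integrating (2) thus gives
$$
(a_{N-r}+s/2)(I_r-I_{r-1})=(q+s/2)I_{r-1},
\qquad\text{that is,}\qquad
I_r=\frac{a_{N-r}+s+q}{a_{N-r}+s/2}\,I_{r-1}.
$$
Applying this for $r=1,\dots,N$, we obtain
$$
\mathbb E\big[P\overline P^{\,q}X^s\big]=\mathbb E\big[\overline P^{\,q}X^s\big]\prod_{j=0}^{N-1}\frac{a_j+s+q}{a_j+s/2}.
$$
Changing the sign of all the angles shows that $\mathbb E[\overline PX^s]=\mathbb E[PX^s]$. The cases $q=1$ and $q=0$ now combine to give the lemma. ∎

For real $t$, $x>0$ and $a\ge1$, define
$$
h_t(x)=\log\Big|1+\frac{it}x\Big|=\frac12\log\Big(1+\frac{t^2}{x^2}\Big),\qquad G(a,t)=\int_a^{2a-1}h_t(x)\,dx .
$$
Clearly $G(a,t)$ is nonnegative and nondecreasing in $|t|$.

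**Lemma 2.** *For all $N\ge1$ and all real $t$,*
$$
|F(it)|\le\exp\Big(-\sum_{j=0}^{N-1}G(a_j,t)\Big).
$$

*Proof.* Divide Lemma 1 at $s=2n+it$ by Lemma 1 at $s=2n$, and iterate over $0\le n<M$. Since $F(0)=1$, this gives
$$
F(it)=\frac{F(2M+it)}{F(2M)}\prod_{j=0}^{N-1}\prod_{n=0}^{M-1}\frac{\big(1+\frac{it}{2a_j+2n}\big)^2}{\big(1+\frac{it}{a_j+2n}\big)\big(1+\frac{it}{a_j+2n+1}\big)}.\tag{3}
$$
The triangle inequality gives $|F(2M+it)|\le F(2M)$. Take absolute values in (3) and let $M\to\infty$:
$$
|F(it)|\le\exp\Big(-\sum_{j=0}^{N-1}S(a_j,t)\Big),\qquad S(a,t)=\sum_{n\ge0}h_t(a+n)-\sum_{n\ge0}2h_t(2a+2n).\tag{4}
$$
Both series converge, because $0\le h_t(x)\le t^2/(2x^2)$.

Since $h_t'(x)=-t^2/(x^3+t^2x)$, the function $h_t$ is nonincreasing and convex. So $h_t(x)\ge\int_x^{x+1}h_t$, and $2h_t(x)\le\int_{x-1}^{x+1}h_t$ for $x>1$. Use the first inequality in the first series and the second inequality in the second:
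$$
S(a,t)\ge\int_a^\infty h_t-\int_{2a-1}^\infty h_t=G(a,t).\qquad∎
$$

**Corollary 3.** *For each $\tau>0$ there is a constant $C=C(\beta,\tau)$ such that*
$$
|F(it)|\le C\,t^{-2}N^{-\tau^2/(2\beta)}\qquad\text{whenever } |t|\ge\tau \text{ and } N>J.
$$

*Proof.* The term $j=J$ in Lemma 2 supplies the decay in $t$. Indeed $a_J\ge3$, so the interval $[a_J,2a_J-1]$ has length at least $2$, and
$$
e^{-G(a_J,t)}\le e^{-2h_t(2a_J)}\le4a_J^2/t^2 .
$$
The other terms supply the decay in $N$. With constants depending on $\beta$ and $\tau$, we have $h_\tau(x)=\tau^2/(2x^2)+O(x^{-4})$. Hence $G(a,\tau)=\tau^2/(4a)+O(a^{-2})$ for $a\ge1$. By monotonicity in $|t|$,
$$
\sum_{j<N,\ j\ne J}G(a_j,t)\ \ge\sum_{j<N,\ j\ne J}\Big(\frac{\tau^2}{4a_j}+O(a_j^{-2})\Big)=\frac{\tau^2}{2\beta}\log N+O(1).\qquad∎
$$

**Proof of the Theorem.** Take $\tau=2\pi/\log b$, so that $\tau^2/(2\beta)=\kappa$. The Fourier coefficients of the law of $Y$ are
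$$
\mathbb Ee^{2\pi inY}=F(in\tau),\qquad n\in\mathbb Z.
$$
By Corollary 3, they are $O(n^{-2}N^{-\kappa})$ for $n\ne0$. They are therefore absolutely summable, and $Y$ has the density
$$
f_N(y)=1+\sum_{n\ne0}F(in\tau)e^{-2\pi iny}=1+O(N^{-\kappa}).\tag{5}
$$
This proves (1). So every event determined by $Y$ has the probability it would have for uniform $Y$, multiplied by $1+O(N^{-\kappa})$. It remains to compute the two probabilities when $Y$ is uniform.

(a) The event is $K\le b^{Y+\ell-1}<K+1$. It says that $Y$ lies in a subinterval of $[0,1)$ of length $\log_b(1+1/K)$.

(b) Let $Z=b^{Y+m_1-2}$, whose integer part consists of the first $m_1-1$ digits. The event prescribes $L$ digits of the fractional part of $Z$. So it says that this fractional part lies in a set of Lebesgue measure $b^{-L}$.

The density of $Z$ is $1/(z\log b)$ on $[b^{m_1-2},b^{m_1-1})$. Between consecutive integers, it varies by a factor of at most $\rho=1+b^{2-m_1}$. Conditionally on $\lfloor Z\rfloor$, the event therefore has probability between $\rho^{-1}b^{-L}$ and $\rho\, b^{-L}$. Averaging over $\lfloor Z\rfloor$ gives $b^{-L}(1+O(b^{-m_1}))$. ∎

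## 3. Two complements

Both complements use the limit of the prefactor in (3). For fixed $N$ and $t$,
$$
\lim_{M\to\infty}\frac{F(2M+it)}{F(2M)}=2^{iNt}.\tag{6}
$$
To see this, note that the ratio is the mean of $X^{it}$ under the probability measure $X^{2M}d\mathbb P/F(2M)$. For $0<x<x'<2^N$ we have $\mathbb P(X\ge x')>0$, and this measure gives $\{X\le x\}$ mass at most $(x/x')^{2M}/\mathbb P(X\ge x')$. That bound tends to zero, so $X$ concentrates at its maximum $2^N$, which proves (6).

### The exponent is sharp

**Proposition 4.** *Fix $\ell$ such that the number $(b-1)b^{\ell-1}$ of possible strings of $\ell$ leading digits is at least $3$. There is $c=c(\beta,b,\ell)>0$ such that, for all large $N$,*
$$
\max_{k_1,\dots,k_\ell}\big|\mathbb P(d_1=k_1,\dots,d_\ell=k_\ell)-\log_b(1+1/K)\big|\ge cN^{-\kappa}.
$$

This applies, for example, to the first decimal digit.

*Proof.* By (3) and (6), equality holds in (4). Let $\tau=2\pi/\log b$. Since $h_\tau$ is decreasing,
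$$
S(a,\tau)\le h_\tau(a)+\int_a^\infty h_\tau-\int_{2a}^\infty h_\tau=\frac{\tau^2}{4a}+O(a^{-2}).
$$
Summing over $a=a_0,\dots,a_{N-1}$ gives $|F(i\tau)|\ge c'N^{-\kappa}$ for some $c'>0$.

Write $F(i\tau)=|F(i\tau)|e^{i\phi_N}$. Corollary 3, with $2\tau$ in place of $\tau$, bounds the terms $|n|\ge2$ of (5). Thus
$$
f_N(y)-1=2|F(i\tau)|\cos(2\pi y-\phi_N)+O(N^{-4\kappa}).
$$
Each string of leading digits corresponds to an interval of values of $Y$, with some length $w\in(0,1)$ and midpoint $\mu$. The integral of $f_N-1$ over that interval is
$$
\frac2\pi|F(i\tau)|\sin(\pi w)\cos(2\pi\mu-\phi_N)+O(N^{-4\kappa}).
$$
There are at least three distinct midpoints, while $\mu\mapsto\cos(2\pi\mu-\phi)$ has only two zeros in $[0,1)$. Hence the maximum of $|\cos(2\pi\mu-\phi)|$ over the midpoints is positive for every $\phi$. By continuity and periodicity, it has a positive lower bound independent of $\phi$. The claim follows. ∎

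### The central limit theorem in total variation

Theorem 3.6 of [BD] gives the following with error $o((\log N)^{-3/2+\varepsilon})$.

**Proposition 5.** *Let $\sigma^2=\operatorname{Var}\log X$. As $N\to\infty$,*
$$
d_{TV}\big(\log X,\ \mathcal N(0,\sigma^2)\big)=O\big((\log N)^{-3/2}\big).
$$

*Proof.* Let $\lambda_t(x)=\log(1+it/x)$, with the principal branch. By (3) and (6), $F(it)=e^{H(t)}$, where
$$
H(t)=iNt\log2+\sum_{j<N}\sum_{n\ge0}\big[2\lambda_t(2a_j+2n)-\lambda_t(a_j+2n)-\lambda_t(a_j+2n+1)\big].
$$
For each $j$, the bracket and its $t$-derivatives are $O(n^{-2})$ locally uniformly in $t$. So we may differentiate termwise.

Each $\theta_k$ is uniform and $\int_0^{2\pi}\log|1+e^{i\theta}|\,d\theta=0$, so $H'(0)=i\,\mathbb E\log X=0$. From $\partial_t^2\lambda_t(x)=(x+it)^{-2}$ we get
$$
\sigma^2=-H''(0)=\frac12\sum_{j<N}\sum_{n\ge0}(a_j+n)^{-2}=\frac{\log N}\beta+O(1).
$$
The same formula gives, for all real $t$,
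$$
|H''(t)|\le3\sigma^2,\qquad|H'''(t)|\le\frac52\sum_{j<N}\sum_{n\ge0}(a_j+n)^{-3}=O(1).
$$

Let $\delta(t)=F(it)-e^{-\sigma^2t^2/2}$. By Taylor's theorem, $H(t)+\sigma^2t^2/2$ is $O(|t|^3)$ and its derivative is $O(t^2)$. So for $|t|\le1$,
$$
|\delta(t)|\le C|t|^3e^{-\sigma^2t^2/2},\qquad|\delta'(t)|\le C(t^2+\sigma^2t^4)e^{-\sigma^2t^2/2}.
$$
For $|t|\ge1$ and large $N$, both $|F(it)|$ and $e^{-\sigma^2t^2/2}$ are $O(t^{-2}N^{-1/(2\beta)})$, the former by Corollary 3 with $\tau=1$. Since $|H'(t)|\le3\sigma^2|t|$, in this range
$$
|\delta(t)|+|\delta'(t)|\le C\sigma^2N^{-1/(2\beta)}/|t| .
$$
Integrating these bounds gives $\|\delta\|_2^2=O(\sigma^{-7})$ and $\|\delta'\|_2^2=O(\sigma^{-5})$.

The variable $\log X$ has a density, because its characteristic function is integrable. Let $g$ be this density minus that of $\mathcal N(0,\sigma^2)$. The classical Carlson–Beurling argument (Cauchy–Schwarz followed by Plancherel) gives
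$$
\|g\|_1^2\le\int\frac{dx}{\sigma^2+x^2}\int(\sigma^2+x^2)g(x)^2\,dx=\frac{\sigma^2\|\delta\|_2^2+\|\delta'\|_2^2}{2\sigma}=O(\sigma^{-6}).
$$
Hence $d_{TV}=\frac12\|g\|_1=O(\sigma^{-3})$. ∎
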